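\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}[1]{\langle #1\rangle}

\begin{document}

\title{The optimal bound in the multiparameter Garsia-Rodemich-Rumsey inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the $n$-parameter Garsia-Rodemich-Rumsey inequality of Hu and L\^e under its original hypotheses. We then determine the best possible bound, up to factors $C^n$, whenever the function $\Psi$ is convex or the gauge $p$ is quasi-concave. The gauge need not be a product. The optimal bound splits into a sum over blocks of scales if $\Psi$ is doubling, if $p$ is a regular product, or if $n=1$ and $\Psi$ is convex. A four-parameter example shows that this splitting fails in general.
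\end{abstract}

\section{Introduction}

Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded, and put $\Psi^{-1}(y)=\sup\{a:\Psi(a)\le y\}$. Inequalities, minima and absolute values of vectors are taken coordinatewise, and $\vol u=u_1\cdots u_n$. A \emph{gauge} is a Borel function $p:(0,1]^n\to(0,\infty)$ which is non-decreasing in each variable. It is a \emph{product gauge} if $p(u)=\prod_ip_i(u_i)$, where each $p_i$ is continuous and non-decreasing on $[0,1]$ and vanishes exactly at $0$. It is \emph{quasi-concave} if $p(u)/u_i$ is non-increasing in $u_i$ for every $i$.

Write $\ve_x$ for the Dirac mass at $x$. The rectangular increments and the energy of a real continuous function $f$ on $[0,1]^n$ are
\[
\square^n_yf(x)=\int f\,d\bigotimes_{i=1}^n(\ve_{x_i}-\ve_{y_i}),\qquad
E(f)=\iint_{[0,1]^{2n}}\Psi\left(\frac{|\square^n_yf(x)|}{p(|x-y|)}\right)dx\,dy .
\]
We fix $s,t\in[0,1]^n$ with $s_i\ne t_i$ for all $i$, and set $\delta=|t-s|$. Hu and L\^e \cite{HL} proved the following extension of the lemma of Garsia, Rodemich and Rumsey \cite{GRR}. The case of two parameters and power functions is due to Ral'chenko \cite{Ra}.

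\begin{thm}[\cite{HL}]
If $p$ is a product gauge and $E(f)\le B$, then
\begin{equation}\label{HL}
|\square^n_sf(t)|\le 8^n\int_{(0,\delta]}\Psi^{-1}\left(\frac{4^nB}{\vol u^2}\right)dp_1(u_1)\cdots dp_n(u_n).
\end{equation}
\end{thm}

The smallest quantity that can stand on the right of \eqref{HL} is
\[
\omega(B)=\sup\{|\square^n_sf(t)|:\ f\text{ continuous},\ E(f)\le B\},
\]
and our aim is to compute it. Subtracting $\Psi(0)$ from $\Psi$ and from $B$, we assume from now on that $\Psi(0)=0$.

Inequality \eqref{HL} lets $f$ spend the whole energy $B$ at every scale $u$, although the scales have to share it. To see the effect, take
\begin{equation}\label{logex}
\Psi(a)=a^q,\qquad p_i(u)=u^{2/q}\ell(u)^{-\theta_i},\qquad \ell(u)=\log(e/u),
\end{equation}
with $q>1$ and $\theta_i\ge0$. The right side of \eqref{HL} is finite only if every $\theta_i>1$. We shall see that $\omega(B)$ is finite exactly when every $\theta_i>1-1/q$. Even where it is finite, \eqref{HL} is too large by the factor $\prod_i\ell(\delta_i)^{1/q}$.

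We write $F\asymp G$ if $F(B)\le C^nG(C^nB)$ and $G(B)\le C^nF(C^nB)$ for all $B>0$. For convex $\Psi$, the quantities we compare satisfy $F(\lambda B)\le\lambda F(B)$ for $\lambda\ge1$, so the inner constants can be dropped. Our main result, Theorem \ref{thm:main}, assumes only that
\begin{equation}\tag{H}\label{H}
\Psi\text{ is convex,\quad or\quad}p\text{ is quasi-concave.}
\end{equation}
It states that $\omega\asymp\Lambda$ with an absolute constant $C$, where $\Lambda$ is the value of an explicit extremal problem with one real unknown for each dyadic scale $r_k=(2^{-k_1}\delta_1,\dots,2^{-k_n}\delta_n)$. Under mild conditions on just one of $\Psi$ and $p$, the unknowns decouple. For instance, if $\Psi$ is also doubling, then
\[
\omega(B)\asymp\sup\Big\{\sum_{k}b_k:\ b_k\ge0,\ \sum_k\vol{r_k}\int_{(0,1]^n}\Psi\Big(\frac{b_k\vol{u\wedge r_k}}{p(u)\vol{r_k}}\Big)du\le B\Big\},
\]
with $C$ depending on the doubling constant.

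Several special cases and relatives of this problem are known. For $n=1$, Garsia and Rodemich \cite{GR} showed that monotone rearrangement does not increase $E$. For $n=1$ and power $\Psi$, the threshold in \eqref{logex} is part of the embedding theory of Besov spaces of generalized smoothness; see Kalyabin \cite{Ka}. The closest work for general convex $\Psi$ is that of Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS}. They found the optimal modulus of continuity in fractional Orlicz-Sobolev spaces, which involve ordinary increments, a power gauge and the measure $|x-y|^{-n}dx\,dy$. They also noted that the rearrangement method does not give sharp results there. The related problem for processes with Orlicz-bounded increments was studied by Talagrand \cite{Ta}, Kwapie\'n and Rosi\'nski \cite{KR} and Bednorz \cite{Be1,Be2}. Hu and L\^e \cite[Section 5]{HL2} gave a version of \eqref{HL} with majorizing measures. We know of no earlier two-sided estimate of $\omega$ for general $\Psi$ and $p$, even when $n=1$.

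In Section \ref{sec:ref} we strengthen \eqref{HL} without any additional hypothesis. Section \ref{sec:opt} contains the main theorem. In Section \ref{sec:expl} we evaluate $\Lambda$ and show that decoupling can fail when both $\Psi$ and $p$ are irregular. Section \ref{sec:ex} gives examples and an application to random fields. When \eqref{H} fails we do not determine $\omega$; for product gauges, Section \ref{sec:ref} still improves \eqref{HL} in that case.

\section{A refined multiparameter inequality}\label{sec:ref}

We put $\NN=\{0,1,\dots\}$. For $k\in\NN^n$ we write $\|k\|=\sum_ik_i$ and $k+1=(k_1+1,\dots,k_n+1)$. A \emph{vertex} is a point of $\prod_i\{s_i,t_i\}$. Most constructions are made in one coordinate at a time, and then we drop the index $i$. If $\rho_k$ has been defined in each coordinate, then $\rho_k$ for $k\in\NN^n$ is the vector of the corresponding $\rho_{k_i}$.

\begin{thm}\label{thm:ref}
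Let $p$ be a product gauge and let $E(f)\le B$. There is a function $a:(0,\delta]\to[0,\infty)$, non-increasing in each variable, such that
\begin{gather}
\int_{(0,\delta]}\Psi(a(u))\,d(u_1^2)\cdots d(u_n^2)\le(27/8)^nB,\label{ref1}\\
|\square^n_sf(t)|\le8^n\int_{(0,\delta]}a(u)\,dp_1(u_1)\cdots dp_n(u_n).\label{ref2}
\end{gather}
\end{thm}

\begin{proof}
As in \cite{GRR}, we use chains along which the gauge halves, but we select all their points at once. In one coordinate, let $\rho_0=3\delta/4$. Given $\rho_k$, choose $d_k<\rho_k$ with $p(d_k)=p(\rho_k)/2$, and put $\rho_{k+1}=\min(\rho_k/3,d_k)$. Then $d_k$ decreases to $0$, and
\begin{equation}\label{rd}
d_k^2\le3\rho_k\rho_{k+1},\qquad p(\rho_k)\le4\,[p(d_k)-p(d_{k+1})].
\end{equation}
For $v\in\{s,t\}$, let $I_{v,k}$ be the set of points between $s$ and $t$ whose distance to $v$ lies in $(\rho_k/3,\rho_k)$. We have $I_{s,0}=I_{t,0}$, and otherwise these intervals are disjoint. Choose a uniform point $X_{v,k}$ in each, independently for distinct intervals and distinct coordinates, with $X_{s,0}=X_{t,0}$.

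For a vertex $v$ and $k\in\NN^n$ put
\[
A_{v,k}=|\square^n_{X_{v,k+1}}f(X_{v,k})|/p(\rho_k).
\]
In each coordinate, the rectangles $I_{v,k}\times I_{v,k+1}$ and $I_{v,k+1}\times I_{v,k}$ are pairwise disjoint. Each has area $\frac49\rho_k\rho_{k+1}\ge\frac4{27}d_k^2$, and $|x-y|\le\rho_k$ on it. The integrand of $E(f)$ is unchanged when $x_i$ and $y_i$ are exchanged. Therefore
\[
\EE\sum_{v,k}\vol{d_k}^2\Psi(A_{v,k})\le(27/4)^n\,2^{-n}B .
\]
Fix a realization for which the sum obeys this bound. Set $a(u)=\max\{A_{v,k}:u\le d_k\}$, with $\max\emptyset=0$. Since $\Psi(a(u))\le\sum_{v,k}\Psi(A_{v,k})\one_{\{u\le d_k\}}$, we get \eqref{ref1}.

Telescoping and the continuity of $f$ give $|\square^n_sf(t)|\le\sum_{v,k}A_{v,k}\,p(\rho_k)$. Also $A_{v,k}\le a$ on the box $(d_{k+1},d_k]$. There are $2^n$ vertices, so \eqref{rd} yields \eqref{ref2}.
\end{proof}

\begin{rem}
Because $a$ is monotone, \eqref{ref1} implies $\Psi(a(u))\vol u^2\le(27/8)^nB$. Thus Theorem \ref{thm:ref} contains \eqref{HL}, with $27/8$ in place of $4$.
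\end{rem}

\section{The optimal bound}\label{sec:opt}

Recall that $r_k=2^{-k}\delta$ in each coordinate. For $u,r\in(0,1]^n$ put
\[
m(u,r)=\prod_{i=1}^n\min(1,u_i/r_i),
\]
and let $j(u)$ be the least $j\in\NN^n$ with $r_j\le u$. A \emph{box} is a finite set $[j,l]=\{k\in\NN^n:j\le k\le l\}$, where $j\le l$. For a real array $c=(c_k)_{k\in\NN^n}$ we write $c(R)$ or $c[j,l]$ for its sum over $R=[j,l]$. Define
\begin{gather*}
D^c_l(u)=m(u,r_l)\,\big|c[j(u)\wedge l,\,l]\big|,\qquad
\cE(c)=\sum_{l\in\NN^n}\vol{r_l}\int_{(0,1]^n}\Psi\left(\frac{D^c_l(u)}{p(u)}\right)du,\\
\Lambda(B)=\sup\Big\{\Big|\sum_kc_k\Big|:\ c\text{ finitely supported},\ \cE(c)\le B\Big\}.
\end{gather*}
The quantity $\Lambda$ depends on $s$ and $t$ only through $\delta$.

We begin with a lemma in one coordinate. It uses the familiar device of cutting a long increment into short ones. What matters is that the cuts made for different $l$ have bounded total density.

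\begin{lem}\label{lem:path}
Let $n=1$ and $v\in\{s,t\}$. Let $X_k$, $k\in\NN$, be independent points between $s$ and $t$, with $|X_k-v|$ uniform on $[r_k/3,2r_k/3]$. Fix $u\in(0,1]$. For $l\in\NN$ put $j=j(u)\wedge l$ and $N=\lceil8r_j/u\rceil$. Then $\ve_{X_j}-\ve_{X_{l+1}}$ is a sum of $2N$ terms $\pm(\ve_U-\ve_V)$, with random pairs $(U,V)\in[0,1]^2$, such that the averages $\nu_{l,u}$ of the laws of these $2N$ pairs satisfy
\begin{equation}\label{occ}
\sum_lr_l\,\nu_{l,u}(dx,dy)\le\frac{168}u\,\one_{\{u/8\le|x-y|\le u\}}\,dx\,dy .
\end{equation}
\end{lem}

\begin{proof}
Let $Z_h=X_{l+1}+\frac hN(X_j-X_{l+1})$ for $0\le h\le N$, so that $|Z_h-Z_{h-1}|\le u/8$. Given the $X_k$, let $Y_h$ be uniform on $\{y\in[0,1]:u/4\le|y-Z_h|\le u/2\}$. This set has measure at least $u/4$. We use the decomposition
\[
\ve_{X_j}-\ve_{X_{l+1}}=\sum_{h=1}^N\big[(\ve_{Z_h}-\ve_{Y_h})-(\ve_{Z_{h-1}}-\ve_{Y_h})\big].
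\]
For each of these pairs, the conditional density of $V$ given $U$ is at most $\frac4u\one_{\{u/8\le|U-y|\le u\}}$.

It remains to bound the density of $U$. Let $S_l=\{x:r_l/6\le|x-v|\le2r_l/3\}$. If $j=l$ and $\theta=h/N$, then $Z_h\in S_l$, and by independence its density is at most
\[
\min\left(\frac6{(1-\theta)r_l},\frac3{\theta r_l}\right)\le\frac9{r_l}.
\]
If $j=j(u)<l$, the same conclusion holds for $Z_0=X_{l+1}$. In this case $N\le8$, so every other $Z_h$ has density at most $24/r_j$. Hence $U$ always has density at most
\[
\frac9{r_l}\one_{S_l}+\frac{24}{r_{j(u)}}\one_{\{l>j(u)\}} .
\]
Almost every point lies in at most two of the sets $S_l$. Multiplying by $r_l$ and summing over $l$ therefore gives at most $18+24=42$, and \eqref{occ} follows.
\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $\Psi$ and every gauge $p$ satisfying \eqref{H}, all $s,t$ and all $B>0$,
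\begin{equation}\label{main}
4^{-n}\Lambda(8^{-n}B)\le\omega(B)\le36^n\Lambda(C^nB).
\end{equation}
The first inequality does not require \eqref{H}.
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $E(f)\le B$. Given a vertex $v$, perform the construction of Lemma \ref{lem:path} independently in each coordinate. The law of $X_0$ does not depend on $v$, and $|\square^n_sf(t)|\le\sum_v|\square^n_vf(x)|$ for every $x$. So we can fix $v$ such that the event
\begin{equation}\label{event}
|\square^n_vf(X_0)|\ge2^{-n}|\square^n_sf(t)|
\end{equation}
has probability at least $2^{-n}$. Put $c_k=18^{-n}\square^n_{X_{k+1}}f(X_k)$. Then $c[j,l]=18^{-n}\square^n_{X_{l+1}}f(X_j)$.

Fix $u$ and $l$. By Lemma \ref{lem:path}, $18^nc[j(u)\wedge l,l]$ is a signed sum of $M=\prod_i2N_i$ increments $\square^n_Vf(U)$. In each coordinate $N\le9/\min(1,u/r_l)$, so $M\,m(u,r_l)\le18^n$. Thus $D^c_l(u)$ is at most the mean of the $M$ numbers $|\square^n_Vf(U)|$. With $\nu_{l,u}=\bigotimes_i\nu_{l_i,u_i}$, we claim that
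\begin{equation}\label{jensen}
\EE\int\Psi\left(\frac{D^c_l(u)}{p(u)}\right)du\le64^n\int\!\!\int\Psi\left(\frac{|\square^n_yf(x)|}{p(u)}\right)\nu_{l,u}(dx,dy)\,du .
\end{equation}
If $\Psi$ is convex, this follows from Jensen's inequality. Suppose that $p$ is quasi-concave. Then $D^c_l(u)/p(u)$ is non-decreasing in $u_i$ on the interval $0<u_i<(r_l)_i$, since there it is a constant multiple of $u_i/p(u)$. So we lose at most a factor $2^n$ by restricting the left integral to $u\ge r_l/2$. On that set $M\le32^n$. Moreover, $\Psi$ of a mean of $M$ numbers is at most the sum of their $\Psi$-values. This proves \eqref{jensen} in both cases.

Multiply \eqref{jensen} by $\vol{r_l}$, sum over $l$ and apply \eqref{occ} in every coordinate. On the resulting domain $p(u)\ge p(|x-y|)$, and the integral of $du_i/u_i$ is at most $\log8$. We obtain
\[
\EE\,\cE(c)\le C_0^nB,\qquad C_0=64\cdot168\log8 .
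\]
Hence some realization satisfies both \eqref{event} and $\cE(c)\le(2C_0)^nB$.

Finally we truncate. For $h\in\NN^n$ let $c'=c\one_{[0,h]}$. If $j(u)_i\wedge l_i>h_i$ for some $i$, then $D^{c'}_l(u)=0$. Otherwise $D^{c'}_l(u)=D^c_{l\wedge h}(u)$. Summing geometric series gives $\cE(c')\le2^n\cE(c)$. As all $h_i\to\infty$, the sum of $c'$ tends to $18^{-n}\square^n_vf(X_0)$. This proves the upper bound with $C=4C_0$.

\emph{Lower bound.} Let $c$ be finitely supported. In each coordinate put $\tau_k(\xi)=\min(1,(2-2\xi/r_k)_+)$, and define
\[
g(x)=\sum_kc_k\prod_{i=1}^n\tau_{k_i}(|x_i-s_i|).
\]
Then $g(s)=\sum_kc_k$, and $g$ vanishes at the other vertices. So $|\square^n_sg(t)|=|\sum_kc_k|$.

In one coordinate, take distinct $x,y$, both different from $s$. Let $u=|x-y|$, and let $\xi\le\eta$ be the numbers $|x-s|$ and $|y-s|$. Put $\theta_k=\tau_k(\xi)-\tau_k(\eta)$ and
\[
\alpha_l=\theta_lr_l/u\quad(l<j(u)),\qquad\alpha_l=\theta_l-\theta_{l+1}\quad(l\ge j(u)).
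\]
Then $\alpha_l=0$ unless $\xi<r_l$, and
\[
\theta_k=\sum_l\alpha_l\,m(u,r_l)\,\one_{[j(u)\wedge l,\,l]}(k).
\]
The number $\theta_lr_l/2$ is the length of $[\xi,\eta]\cap[r_{l+1},r_l]$, so $\sum_{l<j(u)}|\alpha_l|\le2$. The sequence $\theta$ is a difference of two monotone sequences in $[0,1]$, so also $\sum_{l\ge j(u)}|\alpha_l|\le2$.

Multiplying these identities over the coordinates, we find that for almost all $x,y$,
\[
|\square^n_yg(x)|\le4^n\max\{D^c_l(|x-y|):\ |x-s|\wedge|y-s|\le r_l\}.
\]
We bound $\Psi$ of the maximum by the sum over $l$. In each coordinate, for $F\ge0$,
\[
\iint\one_{\{|x-s|\wedge|y-s|\le r\}}F(|x-y|)\,dx\,dy\le8r\int_0^1F(u)\,du .
\]
Therefore $E(4^{-n}g)\le8^n\cE(c)$, which is the lower bound.
\end{proof}

\begin{example}
The upper bound in \eqref{main} is false without \eqref{H}. Take $n=1$, $s=0$, $t=1$, $\Psi(a)=\sqrt a$ and $p(u)=u^3$. Then $\cE(c)=\infty$ for every $c\ne0$, so $\Lambda=0$. Let $f$ be the Cantor function and $d=\log2/\log3$. The function $f(\cdot+u)-f$ has integral at most $u$ and vanishes off a set of measure $O(u^{1-d})$. By the Cauchy-Schwarz inequality, $E(f)\le C\int_0^1u^{-(1+d)/2}du<\infty$. Small multiples of $f$ show that $\omega(B)>0$ for every $B>0$.
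\end{example}

\section{Explicit forms of the optimal bound}\label{sec:expl}

For a box $R=[j,l]$ and a partition $\cP$ of $\NN^n$ into boxes, define
\begin{gather*}
\Phi_R(b)=\vol{r_l}\int_{(0,1]^n}\Psi\left(\frac{b\,m(u,r_j)}{p(u)}\right)du,\\
\Lambda_\cP(B)=\sup\Big\{\sum_{R\in\cP}b_R:\ b_R\ge0,\ \sum_{R\in\cP}\Phi_R(b_R)\le B\Big\}.
\end{gather*}
It suffices to use finitely supported families $(b_R)$. We abbreviate $\Phi_{\{k\}}$ to $\Phi_k$.

If $\Psi$ is convex, $\Lambda_\cP$ can be read off from a series. For $\lambda>0$ let
\[
w_\lambda(R)=\sup\{b\ge0:\Phi_R(b)\le\lambda b\}.
\]
By convexity and monotone convergence, $\Phi_R(b)\le\lambda b$ for every finite $b\le w_\lambda(R)$. We have
\begin{equation}\label{series}
\Lambda_\cP(B)\le\inf_{\lambda>0}\Big\{\frac B\lambda+\sum_{R\in\cP}w_\lambda(R)\Big\}\le2\Lambda_\cP(B).
\end{equation}
The first inequality follows from $b\le w_\lambda(R)+\Phi_R(b)/\lambda$. For the second, take $T>\Lambda_\cP(B)$ and $\lambda=B/T$. Then $\sum_Rw_\lambda(R)\le T$, since otherwise some numbers $b_R\le w_\lambda(R)$ with sum $T$ would be admissible.

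Every partition gives an upper bound.

\begin{lem}\label{lem:part}
For every array $c$ and every family of disjoint boxes $R$,
\[
\sum_R\Phi_R(3^{-n}|c(R)|)\le2^n\cE(c).
\]
In particular, $\Lambda(B)\le3^n\Lambda_\cP(2^nB)$ for every $\cP$.
\end{lem}

\begin{proof}
In one coordinate, put $e_k=m(u,r_k)\one_{[j(u)\wedge k,\,k]}$. Then
\[
m(u,r_j)\one_{[j,l]}=
\begin{cases}
e_l-e_{j-1}&\text{if }j(u)<j,\\[3pt]
\displaystyle\sum_{j\le k<j(u)\wedge l}2^{j-k}e_k+\frac{m(u,r_j)}{m(u,r_l)}\,e_l&\text{if }j(u)\ge j.
\end{cases}
\]
The absolute values of the coefficients add up to at most $3$. Hence, in $n$ coordinates,
\[
m(u,r_j)\,|c[j,l]|\le3^n\max\{D^c_k(u):k\in\NN^n,\ j-1\le k\le l\}.
\]
For these $k$ we have $\vol{r_l}\le\vol{r_k}$. A given $k$ occurs for at most $2^n$ of the boxes, because each such box meets $k+\{0,1\}^n$.
\end{proof}

\begin{defn}
For a product gauge, let $L_i(u)$ be the least integer $L\ge1$ with $p_i(2^{-L}u)\le p_i(u)/2$. The gauge is \emph{regular}, with an integer constant $K$, if
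\[
L_i(u)\le KL_i(v)\qquad\text{for all $i$ and all }0<v\le u\le1 .
\]
In each coordinate put $J_0=0$ and $J_{a+1}=J_a+L(r_{J_a})$. The \emph{halving partition} consists of all products of the intervals $[J_a,J_{a+1}-1]$.
\end{defn}

Regularity holds if each $L_i$ is bounded or non-increasing. This covers $u^\alpha$, $u^\alpha\ell(u)^{-\theta}$, $\ell(u)^{-\theta}$ and $\exp(-\ell(u)^\theta)$ for all $\alpha,\theta>0$.

\begin{thm}\label{thm:expl}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] If $\Psi(2a)\le K\Psi(a)$ for all $a$, then $\omega\asymp\Lambda_\cP$ for the partition into singletons.
\item[(ii)] If $p$ is a regular product gauge with constant $K$, then $\omega\asymp\Lambda_\cP$ for the halving partition.
\item[(iii)] If $n=1$ and $\Psi$ is convex, then $\omega\asymp\inf_\cP\Lambda_\cP$ for every gauge.
\end{enumerate}
The constant depends only on $K$ in (i) and (ii), and is absolute in (iii).
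\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:part}, it remains to bound $\Lambda_\cP$ by $\Lambda$. We shall use that $m(u,r_k)=m(u,r_l)$ whenever $k\in[j(u)\wedge l,l]$.

\medskip
(i) Let $b\ge0$ be a finitely supported array, and put $\gamma_h=\prod_i2(1+h_i)^2$ for $h\in\NN^n$. Since $\sum_h1/\gamma_h\le1$,
\[
D^b_l(u)\le\sum_{k\le l}b_k\,m(u,r_k)\le\max_{k\le l}\gamma_{l-k}\,b_k\,m(u,r_k).
\]
For $\gamma\ge1$ we have $\Psi(\gamma a)\le K\gamma^{\log_2K}\Psi(a)$. Therefore
\[
\cE(b)\le K\sum_h2^{-\|h\|}\gamma_h^{\log_2K}\sum_k\Phi_k(b_k)\le C_K^n\sum_k\Phi_k(b_k).
\]

\medskip
(ii) Write $J^*_a=J_{a+1}-1$ and $R_a=[J_a,J^*_a]$ for $a\in\NN^n$. We first show that
\begin{equation}\label{top}
\Phi_{J^*_a}\big(2^{-(K+2)n}b\big)\le2^n\Phi_{R_a}(b).
\end{equation}
Work in one coordinate, with $j=J_a$ and $l=J^*_a$. If $L(r_j)\le K$ or $u>r_j$, then $m(u,r_l)\le2^Km(u,r_j)$, and we put $u'=u$. Otherwise we put $u'=(u+r_j)/2$. In this second case regularity gives $L(v)\ge2$, that is $p(v/2)>p(v)/2$, for all $v\le r_j$. Since also $p(r_l)>p(r_j)/2$,
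\[
\frac{m(u,r_l)}{p(u)}\le\frac2{p(r_l)}\le\frac4{p(r_j)}\le8\,\frac{m(u',r_j)}{p(u')}.
\]
The map $u\mapsto u'$ is injective and piecewise affine with slope at least $1/2$. Changing variables in every coordinate gives \eqref{top}.

Now let $c$ have the entry $b_a\ge0$ at $J^*_a$ and vanish elsewhere. By \eqref{top}, it is enough to prove
\begin{equation}\label{dec}
\cE(C_K^{-n}c)\le7^n\sum_a\Phi_{J^*_a}(b_a).
\end{equation}
Fix $u$ and $l$ in one coordinate. The indices $a$ with $j(u)\wedge l\le J^*_a\le l$ form an interval $a_0\le a\le a_1$, possibly empty. For these indices put
\[
h_a=\min\Big(\big\lfloor\log_2^+(u/r_{J^*_a})\big\rfloor,\ \big\lfloor(l-J^*_a)/2\big\rfloor\Big).
\]
Then $m(2^{-h_a}u,r_{J^*_a})=m(u,r_l)$. We claim that
\begin{equation}\label{geo}
\sum_{a=a_0}^{a_1}\frac{p(2^{-h_a}u)}{p(u)}\le C_K .
\end{equation}
Every term is at most $1$, and there is at most one term if $j(u)>l$. So suppose $j(u)\le l$. Then $u\ge r_{J^*_{a_0}}$.

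If $h_a$ is the first entry of the minimum and $a\ge a_0+2$, then $2^{-h_a}u\le r_{J_{a-1}}$ while $u\ge r_{J_{a_0+1}}$. The term is then at most $2^{2-(a-a_0)}$.

If $h_a$ is the second entry and $a<a_1$, let $L_*=\min\{L(r_{J_{a'}}):a<a'\le a_1\}$. Then $l-J^*_a\ge(a_1-a)L_*$. Every $v\in[2^{-h_a}u,u]$ satisfies $v\ge r_{J^*_a}$, so $L(v)\le KL_*$ by regularity. Thus $p$ halves at least $\lfloor h_a/(KL_*)\rfloor\ge\lfloor(a_1-a)/(2K)\rfloor$ times between $u$ and $2^{-h_a}u$. The term is then at most $2^{1-(a_1-a)/(2K)}$. This proves \eqref{geo}.

Return to $n$ coordinates and put $G_a(u)=\Psi(b_a\,m(u,r_{J^*_a})/p(u))$. We have
\[
\frac{D^c_l(u)}{p(u)}=\sum_{a_0\le a\le a_1}\frac{p(2^{-h_a}u)}{p(u)}\cdot\frac{b_a\,m(2^{-h_a}u,r_{J^*_a})}{p(2^{-h_a}u)} .
\]
By \eqref{geo}, this is at most $C_K^n$ times the largest of the second factors. Hence
\[
\Psi\left(\frac{D^c_l(u)}{C_K^n\,p(u)}\right)\le\sum_{a:\,J^*_a\le l}\ \sum_{0\le h\le(l-J^*_a)/2}G_a(2^{-h}u).
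\]
The integral of the inner sum is at most $2^n2^{\|l-J^*_a\|/2}\int G_a$. Multiplying by $\vol{r_l}$ and summing over $l$ gives \eqref{dec}, because $2/(1-2^{-1/2})<7$.

\medskip
(iii) We use shortest path duality, in the spirit of Frostman's lemma. We may suppose $\Lambda(B)<\infty$. Take $T>12\Lambda(B)$, $\lambda=B/T$ and $w=w_\lambda$. Note that $w(R)$ increases with $R$. Let $W(N)$ be the least value of $\sum w(R)$ over all partitions of $\{0,\dots,N-1\}$ into intervals, with $W(0)=0$. Then $W$ is non-decreasing and $W(l+1)\le W(j)+w([j,l])$.

We claim that $W(N)<T$ for all $N$. If not, put
\[
\beta_k=\min(W(k+1),T)-\min(W(k),T).
\]
This array is non-negative and finitely supported, has sum $T$, and satisfies $\beta(R)\le w(R)$ for all $R$. The part of $\cE(\beta/4)$ where $j(u)\ge l$ is at most $\sum_l\Phi_l(\beta_l)\le\lambda T$.

For $j<l$, choose a median $k(j,l)\in[j,l]$, that is, an index $k$ such that $\beta[j,k]$ and $\beta[k,l]$ are both at least $\beta[j,l]/2$. Fix a pair $(k,l)$ which arises in this way, and let $h$ be the largest $j$ with $k(j,l)=k$. Put $b=\beta[k,l]/2$. Then
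\[
b\le\beta[h,l]/2\le\beta[h,k]\le w([h,k]).
\]
If $j(u)<l$ and $k(j(u),l)=k$, then $u\ge r_h$ and $D^\beta_l(u)/4\le b$. So these $u$ contribute at most
\[
2^{k-l}\Phi_{[h,k]}(b)\le2^{k-l}\lambda\,\beta[k,l]/2
\]
to the $l$-th term of $\cE(\beta/4)$. Since $\sum_{k\le l}2^{k-l}\beta[k,l]\le4T$, we get $\cE(\beta/4)\le3\lambda T=3B$. By convexity $\cE(\beta/12)\le B$, which contradicts the choice of $T$. The claim follows.

Take minimizing partitions for $W(N)$, and pass to a subsequence along which their sets of left endpoints converge pointwise. If the limit set is infinite, it defines a partition $\cP$ of $\NN$ with $\sum w(R)\le T$.

Otherwise let $j$ be its last element. The intervals before $j$ cost at most $T$, and $w([j,l])\le T$ for all $l$. As $\Phi_{[j,l]}=2^{j-l}\Phi_j$, this forces $\Phi_j(2T)=\infty$. The integral can diverge only at $u=0$. Hence $\Phi_k(2^{j-k+1}T)=\infty$, and $w(\{k\})\le2^{j-k+1}T$, for all $k\ge j$. Completing the partition by singletons gives $\sum w(R)\le5T$.

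In both cases $\Lambda_\cP(B)\le6T$ by \eqref{series}. Thus $\inf_\cP\Lambda_\cP(B)\le72\Lambda(B)$.
\end{proof}

One would like (iii) to hold for every $n$, with a constant depending only on $n$. This is false, even for product gauges. So $\Lambda$ cannot be replaced by $\inf_\cP\Lambda_\cP$ in Theorem \ref{thm:main}.

\begin{prop}\label{prop:counter}
Let $n=4$ and $\delta=(1,1,1,1)$. For every integer $N\ge1$ there are a convex $\Psi$ and a quasi-concave product gauge such that
\[
\omega(1)\le CN\qquad\text{and}\qquad\inf_\cP\Lambda_\cP(1)\ge N^2,
\]
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
We arrange that the significant scales lie on $2N$ lines with $N^2$ crossings. Each line is covered by one cheap box, but disjoint boxes cannot cross.

\emph{Construction.} Let $M=100N^2$. Let $\chi(a)=1$ for odd $a$ and $\chi(a)=0$ for even $a$. For integers $0\le a,b\le2N$ put
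\[
z(a,b)=\big(M+3a+\chi(a),\ 4M-3a,\ 2M+9Nb+\chi(b),\ 3M-9Nb\big).
\]
Let $Z=\{z(a,b):a+b\text{ odd}\}$. This set is the disjoint union of $2N$ \emph{lines}, each obtained by fixing an odd $a$ or an odd $b$. Let $T_i$ consist of $0$ and the $i$-th coordinates of all the points $z(a,b)$. Put $T=\prod_iT_i$ and $\Theta=\#T\ge N^2$. Let $G=100M(1,4,2,3)$, and for $e\in T$ put $G(e)=\sum_{i:e_i\ne0}G_i$. Then
\begin{equation}\label{comb}
\|e\|<G(e)/100+M,\qquad Z=\{e\in T:\|e\|=10M+1\}.
\end{equation}
The first statement is immediate. It shows that a point of $T$ with $\|e\|=10M+1$ has no zero coordinate. Such a point corresponds to a solution of $3(a-a')+9N(b-b')+\chi(a)+\chi(b)=1$. This equation forces $b=b'$, then $a=a'$, and then $a+b$ odd.

Let $A$ be a large multiple of $10$. Put $H=1010M+1$ and $\hat e=A(G+e)$, so that $\|\hat z\|=AH$ for $z\in Z$. Define
\begin{align*}
p_i(u)&=\max_{e\in T_i}\Theta^{-e}\min\big(1,2^{A(G_i+e)}u\big),\\
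\Psi(x)&=A^{-1}2^{AH}x+2^{A(H+550M)}(\Theta^{-5M-1}x-1)_+\\
&\qquad+2^{2100AM}(\Theta^{-10M-1}x-1)_+^4 .
\end{align*}
Then $p(u)=\max_{e\in T}\Theta^{-\|e\|}m(u,r_{\hat e})$. Below, $o(1)$ refers to $A\to\infty$ with $N$ fixed.

\emph{Lower bound for $\Lambda_\cP$.} Consider a box $R=[j,l]$ in one of two situations.
\begin{itemize}
\item[(a)] $R$ contains $\hat z$ for some $z\in Z$. We set $y=z$ and $\beta=1$.
\item[(b)] $R$ contains $\hat z$ and $\hat z'$, where $z,z'\in Z$ lie on different lines. We set $y=z\wedge z'$ and $\beta=\Theta$.
\end{itemize}
In (a), $y_1+y_2$ and $y_3+y_4$ are at most $5M+1$. In (b), both are at most $5M$. Also, $G(e)=500M$ only if the support of $e$ is $\{1,2\}$ or $\{3,4\}$. Together with \eqref{comb}, this shows that for $e\in T$ with $e\le y$,
\begin{equation}\label{levels}
\beta\Theta^{\|e\|}\le\Theta^{10M+1},\qquad\text{and}\qquad\beta\Theta^{\|e\|}\le\Theta^{5M+1}\ \text{ unless }G(e)\ge600M .
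\end{equation}

Given $u$, let $e_i$ be the least element of $T_i$ such that $e_i=y_i$ or $2^{-A(G_i+e_i)}\le u_i$. Then
\[
m(u,r_j)\le m(u,r_{\hat y})\le m(u,r_{\hat e})\le\Theta^{\|e\|}p(u).
\]
If $e_i\ne0$ then $u_i<2^{-AG_i}$, so a given $e$ arises on a set of measure at most $2^{-AG(e)}$. Since $\|l\|\ge AH$, \eqref{levels} gives, uniformly in $R$,
\[
\Phi_R(\beta)\le2^{-AH}\sum_{e\le y}2^{-AG(e)}\Psi(\beta\Theta^{\|e\|})\le C_N\big(A^{-1}+2^{-50AM}\big)=o(1).
\]

If $\cP$ has a box of type (b), it follows that $\Lambda_\cP(1)\ge\Theta\ge N^2$ for large $A$. Otherwise every box meets $\{\hat z:z\in Z\}$ in a run of consecutive points of one line. For odd $a$ and $b$, the partition must separate the two points $\hat z(a\pm1,b)$ or the two points $\hat z(a,b\pm1)$. Indeed, a box containing either pair contains $\hat z(a,b)$. Thus the lines are cut at least $N^2$ times, and there are at least $N^2$ boxes of type (a). Again $\Lambda_\cP(1)\ge N^2$ for large $A$.

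\emph{Upper bound for $\Lambda$.} Let $c$ be finitely supported with $\cE(c)\le1$. Apply Lemma \ref{lem:part} to one box $[j,l]$, and restrict the integral to $r_{j'}/2\le u\le r_{j'}$. By convexity,
\begin{equation}\label{onebox}
|c[j,l]|\le C\,p(r_{j'})\,\Psi^{-1}\big(2^{\|j'\|+\|l\|}\big)\qquad\text{for all }j'\in[0,j].
\end{equation}
Cut the $i$-th axis just after each point $A(G_i+e_i+\frac1{10})$, $e_i\in T_i$. The bounded cells are boxes $Q_e$, $e\in T$, with upper corners $\hat e+A/10$. For large $A$, the lower corner $j$ of $Q_e$ satisfies $p(r_j)\le\Theta^{-\|e\|}$. We apply \eqref{onebox} in four ways.

If $\|e\|\le10M$, take $j'=0$ and use the first term of $\Psi$. This gives $|c(Q_e)|\le CA2^{-3A/5}=o(1)$.

If $\|e\|\ge10M+2$, take $j'=j$ and use the third term of $\Psi$. This gives $|c(Q_e)|\le2C/\Theta$.

If $k$ lies in no bounded cell, let $e^*$ be the largest element of $T$ and put $d=\sum_i(k_i-\hat e^*_i)_+\ge A/10$. Then $p(r_k)\le2^{-d}$ and $\|k\|\le1011AM+d$. The third term of $\Psi$ gives $|c_k|\le C_N2^{-d/2}$. The sum over all such $k$ is at most $C_NA^42^{-A/40}=o(1)$.

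Finally, for the line with a fixed odd $a$, let $R=[j,l]$ be the union of the cells $Q_e$ for which $(e_1,e_2)=(M+3a+1,4M-3a)$. Then $j_3=j_4=0$, $p(r_j)\le\Theta^{-5M-1}$ and $\|j\|+\|l\|\le A(H+550M)$. The second term of $\Psi$ gives $|c(R)|\le2C$. The lines with a fixed odd $b$ are treated in the same way.

Each cell $Q_z$ with $z\in Z$ lies in exactly one of these $2N$ boxes, and every other cell lies in at most two. By \eqref{comb} and the four estimates, $|\sum_kc_k|\le4CN+2C+o(1)$. Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{thm:expl}(iii) extends to $n=2$ or $n=3$.
\end{rem}

\section{Examples and joint continuity of random fields}\label{sec:ex}

In this section $\approx$ denotes a two-sided estimate whose constants may depend on $n$ and on the exponents involved.

\begin{cor}\label{cor:power}
Let $\Psi(a)=a^q$ with $q>1$, and let $p$ be any gauge. Then $\omega(B)\approx B^{1/q}h_p(\delta)$, where
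\[
h_p(\delta)=\bigg(\sum_{k\in\NN^n}\Big[\vol{r_k}\int_{(0,1]^n}\frac{m(u,r_k)^q}{p(u)^q}\,du\Big]^{-\frac1{q-1}}\bigg)^{1-\frac1q}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:expl}(i). Since $\Phi_k(b)=\Phi_k(1)b^q$, the supremum $\Lambda_\cP(B)$ is given by the equality case of H\"older's inequality.
\end{proof}

For the gauge \eqref{logex}, the bracket is comparable to $\prod_i\ell(2^{-k_i}\delta_i)^{q\theta_i}$. Hence
\begin{equation}\label{logmod}
h_p(\delta)\approx\prod_{i=1}^n\ell(\delta_i)^{1-1/q-\theta_i}\quad\text{if all }\theta_i>1-1/q,
\end{equation}
and $h_p=\infty$ otherwise. The right side of \eqref{HL} is finite only if all $\theta_i>1$, and is then of order $B^{1/q}\prod_i\ell(\delta_i)^{1-\theta_i}$. This is the gain announced in the introduction.

\begin{example}
The gain can grow with the number of parameters. Let $\Psi(a)=a^q\log^\kappa(e+a)$ and $p(u)=\vol u^{2/q}$, with $q\ge2$ and $\kappa\ge0$. The substitution $u=r_kv$ gives
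\[
\Phi_k(b)\approx b^q\log^\kappa\big(e+b\vol{r_k}^{-2/q}\big).
\]
For fixed $\lambda$ and $\delta$, the number $w_\lambda(\{k\})$ is therefore of order $(1+\|k\|)^{-\kappa/(q-1)}$. By \eqref{series} and Theorem \ref{thm:expl}(i), $\omega$ is finite if and only if $\kappa>n(q-1)$. The integral in \eqref{HL} converges only for $\kappa>nq$.
\end{example}

\begin{example}
For exponential $\Psi$, as used for Gaussian fields in \cite{HL}, inequality \eqref{HL} already has the right order. Let $\Psi(a)=e^{a^\gamma}-1$ with $\gamma>0$, let $p$ be a quasi-concave product gauge, and let $B\ge1$. Let $c$ be a finite truncation of the array
\[
c_k=\Psi^{-1}\big(B\vol{r_k}^{-1/2}\big)\int_{(r_{k+1},r_k]}dp_1\cdots dp_n .
\]
Quasi-concavity gives $m(u,r_l)\,p(r_{j(u)\wedge l})\le p(u)$. So $D^c_l(u)\le p(u)\Psi^{-1}(B\vol{r_l}^{-1/2})$, and $\cE(c)\le4^nB$. Moreover $\Psi^{-1}(16^ny^4)\le(4n+4)^{1/\gamma}\Psi^{-1}(y)$ for $y\ge1$. By Theorem \ref{thm:main}, the right side of \eqref{HL} is at most $C_{n,\gamma}\,\omega(32^nB)$.
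\end{example}

\begin{cor}
Let $q>1$, let $p$ be a gauge with $h_p$ finite, and let $W$ be a continuous random field on $[0,1]^n$. Suppose that
\[
\EE|\square^n_yW(x)|^q\le\sigma(|x-y|)^q,\qquad I=\int_{(0,1]^n}\frac{\sigma(u)^q}{p(u)^q}\,du<\infty .
\]
Then there is a random variable $\eta$ with $\EE\eta^q\le C_{n,q}I$ such that, almost surely, $|\square^n_sW(t)|\le\eta\,h_p(|t-s|)$ for all non-degenerate rectangles.
\end{cor}

\begin{proof}
With $\Psi(a)=a^q$, Tonelli's theorem gives $\EE\,E(W)\le2^nI$. Apply Corollary \ref{cor:power} to each sample path, taking for $\eta$ a constant multiple of $E(W)^{1/q}$.
\end{proof}

\begin{rem}
Take $\sigma(u)^q=\prod_iu_i\,\ell(u_i)^{-\gamma_i}$, a borderline case not covered by \cite[Theorem 3.1]{HL}. Suppose that all $\gamma_i>q$, and let $0<\beta_i<\gamma_i/q-1$. The choice $\theta_i=\beta_i+1-1/q$ in \eqref{logmod} gives the joint modulus $\prod_i\ell(\delta_i)^{-\beta_i}$. With the gauges \eqref{logex}, inequality \eqref{HL} would require $\gamma_i>q+1$. The condition $\gamma_i>q$ is also the one given by direct dyadic chaining; for one-parameter criteria of this kind see \cite{GR,HK}.
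\end{rem}

\end{document}
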